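\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{On rank 3 graphs and their small subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is an absolute constant $t_0$ such that every rank $3$ graph, with the possible exception of those of one-dimensional affine type, is determined among all finite graphs by the numbers of its induced subgraphs of order at most $t_0$. Thus, for one fixed $t$, the invariants of Higman's $t$-vertex condition separate each of these graphs from every other graph. The result covers all rank $3$ graphs whose order is not a prime power, and all $3$-homogeneous graphs.

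For the classical generalized quadrangles of order $(q,q^2)$ eight vertices suffice, and seven do not. As a by-product, no non-classical flock quadrangle yields a graph with the $8$-vertex condition in this way.
\end{abstract}

\maketitle

\section{Introduction}
A graph has \emph{rank $3$} if its automorphism group is transitive on vertices, on ordered edges, and on ordered non-edges. Such graphs are strongly regular, and all of them are known (cf.~\cite[Chapter 11]{BvM22}). Their parameters $(v,k,\lambda,\mu)$, however, are often shared by many other graphs. To tell them apart, D.~G.~Higman \cite{Hig71} (cf.~also \cite{HesHig71}) proposed to count the subgraphs of order at most $t$ through a pair of vertices. A graph satisfies the \emph{$t$-vertex condition} if these numbers are constant on vertices, on edges, and on non-edges. In that case they form a longer list of parameters.

This raises two questions. The first is whether, for some fixed $t$, the mere existence of these parameters forces a graph to have rank $3$. M.~Klin conjectured that it does \cite{FarKliMuz94}. Counterexamples are known for $t=4$ (cf.~the survey \cite{BIK}), for $t=5$ by A.~V.~Ivanov \cite{Iva89}, and for $t=7$ by S.~Reichard \cite{Rei15}. The latter are point graphs of generalized quadrangles of order $(q,q^2)$, which Ch.~Pech \cite{Pec21} showed to be even $(3,7)$-regular.

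The second question is whether, for some fixed $t$, the values of the parameters identify a rank $3$ graph. This is the purpose for which the condition was invented (cf.~the concluding section of \cite{Pec21}). There are answers for individual families, for instance for block graphs of Steiner triple systems \cite{Hig71,KKO12}. For strongly regular graphs in general no fixed $t$ suffices: their Weisfeiler--Leman dimension is unbounded \cite{WL26}, so for every $t$ two non-isomorphic ones have the same numbers of subgraphs of order at most $t$.

In this paper we answer the second question for all rank $3$ graphs other than the Paley, Peisert, and van Lint--Schrijver graphs. There is a single number $t_0$ such that any graph with the same numbers of induced subgraphs of order at most $t_0$ as one of these rank $3$ graphs is isomorphic to it (cf.~Theorem~\ref{main}). The number $t_0$ depends neither on the field nor on the dimension. Consequently, for orders that are not prime powers, Klin's conjecture becomes a statement about parameters alone (cf.~Corollary~\ref{numerical}). We also show that the examples of Reichard and Pech that come from non-classical flock quadrangles all fail the $8$-vertex condition (cf.~Corollary~\ref{flock}). We do not settle Klin's conjecture itself, nor the second question for the three excluded families.

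Our tool is a lemma that transfers certain sentences with nested quantifiers between graphs with equal subgraph counts. It rests on a sum of squares argument familiar from the theory of finitely forcible graph limits \cite{LovSos08,LovSze11}. For the geometries of Lie type the lemma gives access to classical characterization theorems. In the remaining cases we rebuild the underlying polar space or vector space from the graph. The reader may wish to keep \cite{BvM22} and \cite{PayTha09} at hand, whose notation we follow.

\section{Preliminaries}
All graphs are finite and simple. We write $x\sim y$ for adjacency. An \emph{embedding} is an isomorphism onto an induced subgraph. The symbols $\lambda$ and $\mu$ always denote the usual parameters of the strongly regular graph at hand.

\begin{definition}
We write $\Gamma\equiv_t\Gamma'$ if every graph of order at most $t$ has equally many embeddings into $\Gamma$ and into $\Gamma'$. A class $\cK$ of graphs is \emph{determined by small subgraphs} if there is a $t$ such that, for all $\Gamma\in\cK$ and all graphs $\Gamma'$, the relation $\Gamma\equiv_t\Gamma'$ implies $\Gamma\cong\Gamma'$.
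\end{definition}

Every finite class has this property, and the property is preserved by finite unions and by passing to complements. So we may always discard finitely many graphs.

If $\Gamma$ satisfies the $t$-vertex condition ($t\ge 2$), then its \emph{$t$-vertex parameters} are the numbers $\#(\Gamma,\bbT)$ of \cite{Pec21}. Here $\bbT$ runs through the graphs of order at most $t$ with one or two distinguished vertices, and $\#(\Gamma,\bbT)$ counts the embeddings that extend a given embedding of the distinguished vertices. These numbers determine the order of $\Gamma$. Summing over vertices shows that two graphs with the same $t$-vertex parameters satisfy $\Gamma\equiv_t\Gamma'$.

We need the classification of rank $3$ graphs only in the following coarse form. It relies on the classification of finite simple groups.

\begin{theorem}[E.~Bannai, W.~M.~Kantor, R.~A.~Liebler, M.~W.~Liebeck, J.~Saxl, and others; {cf.~\cite[Chapter 11]{BvM22}}]\label{list}
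Up to complementation, and with finitely many exceptions, every rank $3$ graph is one of the following:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} a disjoint union of complete graphs of equal order, a triangular graph, or a square lattice graph;
\item\label{R2} the point graph of a finite classical polar space of rank at least $3$, of one of the quadrangles $W(q)$, $Q(5,q)$, $H(4,q^2)$, or of the dual of one of these quadrangles;
\item\label{R3} the graph on the lines of $\mathrm{PG}(m,q)$ for $m\ge4$, or the point graph of $D_{5,5}(q)$ or $E_{6,1}(q)$;
\item\label{R4} $NO^\pm_{2m}(2)$, $NO^\pm_m(3)$, $NU_m(2)$, or $NO^\pm_{2m+1}(q)$ with $q\in\{4,8\}$;
\item\label{R5} an affine polar graph $VO^\pm_{2m}(q)$ with $m\ge2$, a bilinear forms graph $H_q(2,m)$ with $m\ge3$, the alternating forms graph on $\F_q^5$, the affine half spin graph $VD_{5,5}(q)$, or $VSz(q)$;
\item\label{R6} a Paley graph, a Peisert graph, or a van Lint--Schrijver graph.
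\end{enumerate}
\end{theorem}

The graphs in \ref{R6} are said to be of \emph{one-dimensional affine type}. Their orders are prime powers.

\section{Counting formulas and subgraph counts}
Geometric axioms make assertions about every configuration of a given shape, whereas subgraph counts record only averages. In this section we isolate the assertions that can nevertheless be read from the counts.

\subsection{Basic definitions}
\begin{definition}
\emph{Counting formulas} are built from $x=y$ and $x\sim y$ by Boolean connectives and by quantifiers $\exists^S\bar y\,\varphi(\bar x,\bar y)$. Here $S$ is a set of non-negative integers, and the formula says that the number of tuples $\bar y$ satisfying $\varphi(\bar x,\bar y)$ lies in $S$. These tuples are called \emph{witnesses}.
\end{definition}

When a formula is used for a class $\cK$, its shape is fixed, but the sets $S$ may depend on $\Gamma\in\cK$. When $\Gamma$ is compared with another graph $\Gamma'$, the sets belonging to $\Gamma$ are used in both. \emph{Bounded} always means bounded independently of $\Gamma\in\cK$.

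\begin{definition}
A counting formula is \emph{tame} for $\cK$ if, for each subformula $\exists^S\bar y\,\varphi(\bar x,\bar y)$ and in each $\Gamma\in\cK$, the number of witnesses takes a bounded number of different values as $\bar x$ varies. A relation is \emph{tame} if a tame formula defines it.
\end{definition}

\begin{remarks}
\begin{itemize}
\item Tameness refers only to the members of $\cK$. The numbers of witnesses may be large. It matters only that few different numbers occur.
\item A quantifier that binds all remaining free variables is harmless. So the universal and the existential closure of a tame formula are tame.
\item Suppose that a quantifier is needed only for tuples $\bar x$ in a tame relation. Then it suffices to check the condition for these tuples, since the relation may be added to $\varphi$ as a conjunct.
\item A function whose graph is tame may be substituted into a tame formula. This amounts to a quantifier with at most one witness.
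\item If, for each $j$, the automorphism groups of the members of $\cK$ have a bounded number of orbits on $j$-tuples, then every counting formula is tame.
\end{itemize}
\end{remarks}

\subsection{The transfer lemma}
\begin{lemma}[Transfer lemma]\label{transfer}
Let $\varphi$ be tame for $\cK$. Then there is a $t$ such that, whenever $\Gamma\in\cK$ and $\Gamma'\equiv_t\Gamma$, equally many tuples satisfy $\varphi$ in $\Gamma$ and in $\Gamma'$. In particular, if $\varphi$ is a sentence that holds in $\Gamma$, then it holds in $\Gamma'$.
\end{lemma}
\begin{proof}
By a \emph{term} we mean a real linear combination of expressions $\sum_{\bar y}[\psi(\bar x,\bar y)]$, where $\psi$ has no quantifiers and $[\psi]\in\{0,1\}$ is its truth value. The \emph{order} of a term is the largest number of variables in one of these expressions. Products of terms, and sums of terms over free variables, are again terms, and their orders are bounded by a function of the given orders.

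A term of order at most $t$ without free variables has the same value in $\Gamma$ and in every $\Gamma'\equiv_t\Gamma$. Indeed, if we sort the tuples by their equalities and adjacencies, then this value becomes a linear combination of numbers of embeddings.

We claim that there are a $t$ and, for each $\Gamma\in\cK$, a term $f_\varphi$ of order at most $t$ that equals $[\varphi]$ in \emph{every} graph $\Gamma'\equiv_t\Gamma$. Summation over the free variables then proves the lemma.

We use induction on $\varphi$. Atomic formulas are clear, and for the connectives we take $1-f_\psi$ and $f_\psi f_{\psi'}$. Let $\varphi=\exists^S\bar y\,\psi(\bar x,\bar y)$. The term $N=\sum_{\bar y}f_\psi$ counts the witnesses in both graphs. Let $A$ be the set of its values in $\Gamma$. Since $|A|$ is bounded, the term
\[
\sum_{\bar x}\prod_{a\in A}\bigl(N(\bar x)-a\bigr)^2
\]
has bounded order. It vanishes in $\Gamma$, and hence, after enlarging $t$, also in $\Gamma'$. So the values of $N$ in $\Gamma'$ lie in $A$, too. Choose a polynomial $\pi$ of degree less than $|A|$ with $\pi(a)=[a\in S]$ for $a\in A$, and put $f_\varphi:=\pi(N)$.
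\end{proof}

Each proof below involves finitely many tame formulas. In it, $\Gamma'$ denotes a graph with $\Gamma'\equiv_t\Gamma$, where $t$ is large enough for all of them. Relations defined on $\Gamma$ are defined on $\Gamma'$ by the same formulas.

\begin{example}\label{exR1}
For a class of strongly regular graphs, the sentence that the graph is strongly regular with the parameters of $\Gamma$ is tame. So $\Gamma'$ always has the same parameters as $\Gamma$. Apart from $T(8)$ and $L_2(4)$, the graphs in \ref{R1} are determined by their parameters (cf.~\cite[Chapter 1]{BvM22}). Hence the class \ref{R1} is determined by small subgraphs.
\end{example}

\begin{corollary}\label{interpret}
Suppose that tame formulas define in each $\Gamma\in\cK$ a set of tuples, an equivalence relation on it whose classes have equal size, and a graph $\Gamma^*$ on the set of classes. Then for every $s$ there is a $t$ such that in every $\Gamma'\equiv_t\Gamma$ the same formulas define a graph $\Gamma'^*$ with $\Gamma'^*\equiv_s\Gamma^*$.
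\end{corollary}
\begin{proof}
The hypotheses, including the common size $c$ of the classes, are tame sentences. For a graph $\Theta$ of order $j$, the embeddings of $\Theta$ into $\Gamma^*$ are represented, $c^j$ times each, by the tuples satisfying a tame formula. Now apply the transfer lemma.
\end{proof}

\section{Point graphs of geometries of Lie type}
As usual, $x^\perp$ is the set of points equal or collinear to $x$, and $X^\perp=\bigcap_{x\in X}x^\perp$.

\begin{lemma}\label{lines}
Let $\Gamma$ be the point graph of a geometry in \ref{R2}, of $D_{5,5}(q)$, or of $E_{6,1}(q)$. Then the relation that three points lie on a line is tame. It makes $\Gamma'$ the point graph of a partial linear space with the same line size, in which $x^\perp$ contains none, one, or all of the points of any line. The first case occurs in $\Gamma'$ if and only if it occurs in $\Gamma$.
\end{lemma}
\begin{proof}
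A triangle of $\Gamma$ spans a line or a singular plane. In the first case it has $\lambda-1$ common neighbors. In the second case it has a constant, smaller number of them. This gives tameness. The sentences that every edge spans a line of the given size, and that any two points of this line are adjacent and span it, are tame. So are the remaining assertions, because $|x^\perp\cap l|$ takes at most three values in $\Gamma$.
\end{proof}

We start with quadrangles of order $(q,q^2)$, for which we can give the best possible bound. In such a quadrangle every \emph{triad} $T$, that is, every set of three pairwise non-collinear points, has $|T^\perp|=q+1$ centers \cite[1.2.4]{PayTha09}. The triad is \emph{$3$-regular} if $|T^{\perp\perp}|=q+1$. Two collinear points $x,y$ have \emph{Property~(G)} if every triad $T$ with $x\in T\subseteq y^\perp$ is $3$-regular.

\begin{theorem}[C.~T.~Benson, J.~A.~Thas; {cf.~\cite[5.2.1, 5.3.3, 5.5.1]{PayTha09}}]\label{gqchar}
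Let $\Pi$ be a generalized quadrangle, and let $q\ge2$.
\begin{enumerate}
\item If $\Pi$ has order $(q,q^2)$ and all triads are $3$-regular, then $\Pi\cong Q(5,q)$.
\item If $\Pi$ has order $(q,q)$ or $(q^2,q^3)$, and $|\{x,y\}^{\perp\perp}|=q+1$ for all non-collinear points $x,y$, then $\Pi\cong W(q)$ or $\Pi\cong H(4,q^2)$, respectively.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{eight}
Let $\Pi$ be a generalized quadrangle of order $(q,q^2)$, where $q\ge3$. Then $\Pi\cong Q(5,q)$ in each of the following cases:
\begin{enumerate}
\item its point graph contains as many copies of $K_{4,4}$ as that of $Q(5,q)$;
\item its point graph satisfies the $8$-vertex condition, and one pair of points has Property~\textup{(G)}.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix an edge $xy$. We count the ways to extend it to a $K_{4,4}$ with ordered sides $(x,x_1,x_2,x_3)$ and $(y,y_1,y_2,y_3)$. There are $q^3(q^3-q)$ choices of $x_1,x_2$ that make $T=\{x,x_1,x_2\}$ a triad in $y^\perp$. Then there are $q(q-1)(q-2)$ choices of $y_1,y_2,y_3\in T^\perp$. Finally, $x_3$ must be one of the $q-2$ centers of $\{y,y_1,y_2\}$ outside $T$, and it must be adjacent to $y_3$. The last requirement is always met precisely when $T$ is $3$-regular.

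So there are at most $q^4(q^3-q)(q-1)(q-2)^2$ extensions, with equality if and only if $x,y$ have Property~(G). In $Q(5,q)$ all triads are $3$-regular. Hence either hypothesis forces equality for every edge. Every triad has a center, so Theorem~\ref{gqchar} applies.
\end{proof}

S.~E.~Payne \cite{Pay89} showed that the dual of a flock quadrangle has a line on which every pair of points has Property~(G). Since the quadrangle of order $(2,4)$ is unique, we obtain the following. One example of order $(5,25)$ that fails the $8$-vertex condition was reported in \cite{Rei15}.

\begin{corollary}\label{flock}
The point graph of the dual of a non-classical flock quadrangle does not satisfy the $8$-vertex condition. In particular, it is not $(3,8)$-regular.\qed
\end{corollary}

\begin{proposition}\label{propR2}
The class \ref{R2} is determined by small subgraphs.
\end{proposition}
\begin{proof}
By Lemma~\ref{lines}, $\Gamma'$ is the point graph of a polar space with the same line size $s+1$. It is non-degenerate, because $\Gamma'$ is regular and not complete. It has rank $2$ if and only if $\lambda=s-1$.

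In a classical polar space, the number of common neighbors of three points takes a bounded number of values, since it counts singular points in a subspace of codimension at most $3$. For non-collinear $x,y$, the set $\{x,y\}^{\perp\perp}$ consists of the vertices adjacent to all $\mu$ common neighbors of $x$ and $y$. So it is tame, and its constant size $h$ is the same in $\Gamma'$.

Suppose that the rank $d$ is at least $3$. By the theorems of Buekenhout--Shult \cite{BueShu74} and Veldkamp--Tits \cite{Tit74}, a finite non-degenerate polar space of rank at least $3$ with thick lines is classical. A classical polar space of rank $d$ and order $(s,s^e)$ has eigenvalues $s^{d-1}-1$ and $-s^{d+e-2}-1$. So $s$, $d$, and $e$ agree for $\Gamma$ and $\Gamma'$. They determine the space unless $e=1$ and $s$ is odd. In that case the symplectic space has $h=s+1$, while the orthogonal space has $h=2$.

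In rank $2$, the graph $\Gamma'$ comes from a quadrangle of the same order. For $W(q)$ and $H(4,q^2)$ we have $h=q+1$, and Theorem~\ref{gqchar} applies. For $Q(5,q)$ we use Proposition~\ref{eight}. For the three dual families we represent lines by ordered edges. Equality and concurrency of lines are tame, so Corollary~\ref{interpret} reduces these families to those already treated.
\end{proof}

\begin{theorem}[A.~M.~Cohen, B.~N.~Cooperstein; {special case of \cite[Theorem 1]{CohCoo83}}]\label{cc}
Let $d\in\{3,4\}$. Consider a finite connected partial linear space with lines of size $q+1\ge3$ that is not a polar space. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x^\perp$ contains none, one, or all of the points of any line $l$, and $l^\perp$ is never a clique;
\item for $x,y$ at distance $2$, the set $\{x,y\}^\perp$ is a non-degenerate polar space of rank $d$;
\item if $x^\perp\cap l=\emptyset$, then $x^\perp\cap l^\perp$ is empty or a singular subspace of projective dimension $d-1$.
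\end{enumerate}
If $d=4$, then the space is $E_{6,1}(q)$. If $d=3$, then it is a quotient of $D_{n,n}(q)$, locally isomorphic to it, for some $n\ge5$. Conversely, $D_{5,5}(q)$ and $E_{6,1}(q)$ satisfy the hypotheses.
\end{theorem}

\begin{proposition}\label{propR3}
The class \ref{R3} is determined by small subgraphs.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the graph on the lines of $\mathrm{PG}(m,q)$. A triangle of $\Gamma$ has $\lambda-1$ or $\frac{q^m-1}{q-1}-3$ common neighbors if its three lines are concurrent, and $q^2+q-2$ otherwise. As $m\ge4$, concurrency is tame, and every edge determines a \emph{star} of concurrent lines. The following sentences are tame:
\begin{itemize}
\item stars have $\frac{q^m-1}{q-1}$ elements, and any two of their elements are adjacent and determine them;
\item two distinct stars share exactly one vertex;
\item two distinct common neighbors of an edge, both outside its star, are adjacent.
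\end{itemize}
So the stars and the vertices of $\Gamma'$ are the points and the lines of a linear space. By the valency, its lines have $q+1$ points. The last sentence is the Veblen--Young axiom. Hence $\Gamma'\cong\Gamma$.

Now let $\Gamma$ belong to $D_{5,5}(q)$ or $E_{6,1}(q)$. We check the hypotheses of Theorem~\ref{cc} for $\Gamma'$. Lemma~\ref{lines} shows that the space is not polar and gives the first half of (a). The second half transfers, because the number of non-edges among the common neighbors of an edge is constant.

For non-adjacent $x,y$, it is a tame statement that the subspace $\{x,y\}^\perp$ satisfies the one-or-all axiom and is strongly regular with the same parameters as in $\Gamma$. So it is a non-degenerate polar space, and its eigenvalue $q^{d-1}-1$ determines its rank. This is (b).

It is also tame that the subspace in (c) is a clique of size $0$ or $\frac{q^d-1}{q-1}$. It lies in one of the polar spaces from (b), so it is empty or projective of dimension $d-1$.

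Finally, if $d=3$, then the valency of $\Gamma'$ gives $n=5$, and its order shows that the quotient is trivial.
\end{proof}

\section{Graphs on non-tangent hyperplanes}
The graphs in \ref{R4} have a common description (cf.~\cite[Chapter 3]{BvM22}). Let $\Pi$ be the non-degenerate quadric or Hermitian variety in question. The vertices form an orbit of non-tangent hyperplanes. Call two of them \emph{touching} if their intersection meets $\Pi$ in a degenerate polar space. Up to complementation, touching is the adjacency relation.

For a touching pair $x,y$, the radical of this polar space is a point of $\Pi$, the \emph{center} of the pair. The vertices that contain $x\cap y$ form the \emph{pencil} of the pair. For $p\in\Pi$, let $H_p$ be the set of vertices that contain $p$.

The field has at most $8$ elements. By Witt's theorem, the number of orbits on $j$-tuples is therefore bounded for each $j$, and all formulas are tame. We may assume that the dimension is large. Then a vector of any prescribed norm can be found with prescribed inner products against up to four independent vectors, and outside their span. In particular, every point of $\Pi$ is a center, and distinct points $p$ have distinct sets $H_p$.

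\begin{lemma}\label{pencil}
The pencil of a touching pair, and the set $H_p$ for its center $p$, are definable from the pair by fixed formulas.
\end{lemma}
\begin{proof}
First consider $NO^\pm_{2m}(2)$, $NO^\pm_m(3)$, and $NU_m(2)$, and identify the hyperplanes with their poles. In the first family two vertices are orthogonal if and only if they touch or are equal. In the other two they are orthogonal if and only if they are distinct and do not touch.

The pencil of $x,y$ is the line $xy$ with its singular point $p$ removed. It consists of the vertices orthogonal to all vertices that are orthogonal to both $x$ and $y$. A vertex is not orthogonal to $p$ if and only if it is orthogonal to exactly one member of the pencil. This defines $H_p$.

Now consider $NO^\pm_{2m+1}(q)$ with $q\in\{4,8\}$. Projection from the nucleus identifies $\Pi$ with the symplectic space of an alternating form $B$ on $\F_q^{2m}$. The vertices become the quadratic forms of one type that polarize to $B$. Fix a vertex $Q$. The vertices are then the forms $Q+B(u,\cdot)^2$ for which $Q(u)$ has absolute trace $0$, and we denote them by $u$. Two vertices $u,u'$ touch or are equal if and only if
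\begin{equation}\label{touch}
Q(u)+Q(u')+B(u,u')+B(u,u')^2=0.
\end{equation}
If $0$ and $w$ touch, then their pencil is $\F_qw$ and their center is $p=\spn w$. We have $u\in H_p$ if and only if $B(u,w)=0$. For $u'=\alpha w$, equation \eqref{touch} has $0$ or $q$ solutions $\alpha$ if $B(u,w)=0$, and exactly two otherwise. So it remains to define pencils.

Let $0,w,w'$ touch pairwise. The vertices that touch or equal each of them form the set
\[
X=\{u\mid Q(u)=0,\ B(u,w)\in\F_2,\ B(u,w')\in\F_2\}.
\]
Two members $u,u'$ of $X$ touch or are equal if and only if $B(u,u')\in\F_2$. Call them \emph{twins} if they touch or equal the same members of $X$.

If $w'\in\F_qw$, then $X\subseteq w^\perp$, and for each $u\in X$ the $q$ vertices in $u+\F_qw$ are twins. Otherwise choose $u\in X\setminus\spn{w,w'}$ with $B(u,w)=1$, and let $u'$ be a twin of $u$. A linear functional that maps $w$ and $w'$ into $\F_2$ then maps $u$ into $\F_2$ if and only if it maps $u'$ into $\F_2$. This forces $u'\in u+\F_2w+\F_2w'$. As $Q(u+w)=1$, the twin class of $u$ has at most three elements.

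Thus three pairwise touching vertices lie in a pencil if and only if all twin classes of $X$ have at least four elements.
\end{proof}

\begin{proposition}\label{propR4}
The class \ref{R4} is determined by small subgraphs.
\end{proposition}
\begin{proof}
Represent a point $p$ of $\Pi$ by the touching pairs with center $p$. Their number does not depend on $p$. Two pairs represent the same point if and only if they define the same set $H_p$. Distinct points $p,p'$ are collinear if and only if some pencil with center $p$ is contained in $H_{p'}$. By Lemma~\ref{pencil}, Corollary~\ref{interpret}, and Proposition~\ref{propR2}, the same formulas define in $\Gamma'$ a polar space, which we may identify with $\Pi$.

Assign to each vertex $x$ of $\Gamma'$ the set $\{p\mid x\in H_p\}$. By the transfer lemma, these sets are distinct non-degenerate geometric hyperplanes of $\Pi$ of the same size as in $\Gamma$. Moreover, two vertices are adjacent if and only if the intersection of their sets is degenerate. Every geometric hyperplane of a finite non-degenerate quadric or Hermitian variety of rank at least $3$ is a hyperplane section (cf.~\cite{CohShu90}). So $\Gamma'$ is the touching graph on some set of non-tangent hyperplanes.

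The size of a non-tangent section determines its orbit, except for quadratic forms of even dimension over $\F_3$. There the two orbits are interchanged by a similarity, and touching hyperplanes lie in the same orbit. As $\Gamma'$ is connected, we may in all cases assume that its vertices lie in the vertex set of $\Gamma$. The two graphs have the same order, so they coincide.
\end{proof}

\section{Affine rank 3 graphs}
A graph in \ref{R5} has a vector space $V$ over $\F_q$ as its vertex set, and $x\sim y$ holds if and only if $x-y\in D$. Here $D$ is the set of non-zero vectors over a quadric, a Segre variety, a Grassmann variety, a spinor variety, or the Suzuki--Tits ovoid, respectively. Put $D_0:=D\cup\{0\}$. We call a subspace \emph{singular} if it lies in $D_0$. For $e\in D$ let
\[
D_e:=\{f\in D\mid \spn{e,f}\text{ is not singular}\}.
\]
After discarding finitely many graphs we have $\mu>2$, and the following standard facts hold (cf.~\cite[Chapter 3]{BvM22}):
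\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} A $2$-space that is not singular contains at most two singular $1$-spaces.
\item\label{A2} The linear group preserving $D$ has at most four orbits on ordered pairs of singular $1$-spaces, and $D_e=D_f$ holds only if $\spn e=\spn f$.
\item\label{A3} Except in $VSz(q)$, any two vectors of $D$ lie in a subspace $U$ of even dimension at least $4$ in which $D_0\cap U$ is the zero set of a non-degenerate quadratic form. Moreover, $U$ contains all common neighbors of any two non-adjacent vertices of $U$.
\end{enumerate}
In \ref{A3} we take $U=V$ for the affine polar graphs. In the other three families $U$ induces $VO^+_4(q)$, $VO^+_6(q)$, and $VO^+_8(q)$, respectively. The last assertion holds because this subgraph has the same parameter $\mu$ as $\Gamma$.

\subsection{Recovering the vector space}
\begin{lemma}\label{addition}
The relation $y-x=y'-x'$ is tame for the class \ref{R5}.
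\end{lemma}
\begin{proof}
\emph{Step 1: singular lines.} By \ref{A1}, the common neighbors of a triangle $0,e,f$ are the vectors of $D\setminus(D_e\cup D_f)$ other than $e$ and $f$. By \ref{A2}, their number takes at most four values, and it equals $\lambda-1$ precisely when $\spn e=\spn f$. So membership in the affine line through an edge is tame. By \ref{A1}, a vertex has $0$, $1$, $q-1$, or $q$ neighbors on such a line.

\emph{Step 2: the case $y-x=e\in D$ and $x'-x=f\in D_e$.} This means that $y\sim x\sim x'$ is an induced path. We may take $x=0$. Call $z$ a \emph{candidate} if it is a common neighbor of $e$ and $f$ outside $D_0$. Let $M$ be the set of candidates $z$ such that every point of the line $\spn e$ has a neighbor on the line through $f$ and $z$. We claim that $e+f$ is the only member of $M$ adjacent to all other members.

Suppose first that $\Gamma$ is not $VSz(q)$. By \ref{A3} we may work in a quadratic space $(U,Q)$ with polar form $B$, scaled so that $B(e,f)=1$. The candidates are the vectors
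\[
z=\alpha e+\alpha f+w,\qquad w\perp e,f,\qquad Q(z)=\alpha\neq0.
\]
For such a $z$ we compute
\[
Q\bigl(f+\eta(z-f)-\xi e\bigr)=\eta\bigl(\alpha-\xi(\alpha-1)\bigr)-\xi .
\]
If $\alpha\ne1$, then exactly one point $\xi e$ has no neighbor on the other line. If $\alpha=1$, then there is no such point. Hence $M=\{e+f+w\mid w\perp e,f,\ Q(w)=0\}$. Since $\spn{e,f}^\perp$ is non-degenerate, the claim follows. By Witt's theorem, the number of non-neighbors in $M$ of a member of $M$ takes at most two values.

In $VSz(q)$, a candidate is $z=f+g$ with $g\in D\setminus\spn f$. The point $\xi e$ has a neighbor on $f+\spn g$ if and only if $f-\xi e$ is not in the tangent hyperplane at $g$. If $g\notin\spn e$, then this fails for exactly one $\xi$. If $g\in\spn e$, then it never fails, and $z\sim e$ forces $g=e$. So $M=\{e+f\}$.

All numbers of witnesses in this description of $e+f$ take boundedly many values. So the relation is tame in this case.

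\emph{Step 3: the case $y-x=e\in D$ and $x'-x=f\in D\setminus D_e$.} We show that $f$ is a sum of at most six elements of $D_e$. In $VSz(q)$ we have $f\in\spn e$, and we use three further points of an oval through $\spn e$. Otherwise choose $U$ as in \ref{A3} and a singular $e'\in U$ with $B(e,e')=1$. For $w\perp e,e'$, the vector $u(w):=e'+w-Q(w)e$ lies in $D_e$. Write $f=w+\gamma e$ with $w\perp e,e'$, so that $Q(w)=0$, and choose $a,b\perp e,e'$ with $B(a,b)=\gamma$. Then
\[
f=u(w)-u(0)+u(a)+u(b)-u(a+b)-u(0).
\]
Hence $y'=x'+e$ holds if and only if the edge $xy$ can be moved to $x'y'$ by at most six applications of Step~2. The number of such chains of a given length is $0$ or depends only on the orbit of $(\spn e,\spn f)$. By \ref{A2}, the formula is tame.

\emph{Step 4: the general case.} The cases $x=x'$ and $x=y$ are trivial. If $x\sim y$ and $x\not\sim x'$, then we move the edge $xy$ through a common neighbor of $x$ and $x'$. There are $0$ or $\mu$ witnesses. If $x\not\sim y$, then we move the two edges of a path from $x$ to $y$, and again there are $0$ or $\mu$ witnesses.
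\end{proof}

From now on an origin $0$ and a vertex $p_0\neq0$ are additional free variables in all formulas. We represent a scalar $\alpha$ by the vertex $\alpha p_0$.

\begin{lemma}\label{space}
Addition, scalar multiplication, and the field operations are tame. For every choice of $0$ and $p_0$ they make the vertex set of $\Gamma'$ a vector space $V'$ over $\F_q$ with $\dim V'=\dim V$. In it, $\Gamma'$ is the Cayley graph of a set $D'$ that is invariant under non-zero scalars and satisfies $|D'|=|D|$.
\end{lemma}
\begin{proof}
Addition is tame by Lemma~\ref{addition}, and so is the relation $z\in\spn p$ for $p\in D$. Let $p\notin D_0$. Count the common neighbors $e$ of $0$ and $p$ for which $z\in\spn e+\spn{p-e}$; this condition is tame, as the decomposition of $z$ is unique. If $z\in\spn p$, then the count is $\mu$. Otherwise $e$ and $p-e$ span the two singular $1$-spaces of $\spn{p,z}$, so the count is at most $2$. Hence $z\in\spn p$ is tame in general.

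For independent $p$ and $x$, the vector $\alpha x$ is the unique $x_1\in\spn x$ with $\alpha p-x_1\in\spn{p-x}$. For $x\in\spn p$ we pass through an auxiliary vector outside $\spn p$, for which there are $|V|-q$ choices. So scalar multiplication is tame, and with it the field operations.

The axioms of a vector space over a field with $q$ elements are now tame sentences. So is the invariance of adjacency under translations and under non-zero scalars.
\end{proof}

\subsection{Recovering the connection set}
It remains to find a linear bijection that maps $D$ to $D'$.

\begin{proposition}\label{propVO}
The graphs $VO^\pm_{2m}(q)$, $VSz(q)$, and $H_q(2,m)$ in \ref{R5} are determined by small subgraphs.
\end{proposition}
\begin{proof}
In the first two families, the tangent hyperplane $T_b$ at $b\in D$ is tame. Indeed, the number of scalars $\gamma$ with $x+\gamma b\in D_0$ is $0$ or $q$ for $x\in T_b$, and $1$ otherwise. Let $b_0,b_3\in D$ with $b_0\notin T_{b_3}$, and put $T:=T_{b_0}\cap T_{b_3}$. Then $T$ is a subspace and $V=\spn{b_0}\oplus T\oplus\spn{b_3}$. For each $w\in T$ there is a unique scalar $F(w)$ with $b_0+w+F(w)b_3\in D$. The function $F$ is tame, and all of these statements transfer to $\Gamma'$.

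\emph{Affine polar graphs.} Here $F$ is a quadratic form, and $\alpha b_0+w+\gamma b_3\in D_0$ holds if and only if $\alpha\gamma=F(w)$. These are universal closures of tame formulas. So $D'\cup\{0\}$ is the zero set of a quadratic form in $2m$ variables. It has $q^{2m-1}\pm(q-1)q^{m-1}$ zeros, which forces it to be non-degenerate and of the same type.

\emph{The graphs $VSz(q)$.} Let $\theta$ be the automorphism of $\F_q$ whose square is $\xi\mapsto\xi^2$. The Suzuki group is $2$-transitive on the ovoid. So, for every choice of $b_0,b_3$ and in suitable coordinates on $T$, the function $F$ is a non-zero multiple of $xy+x^{\theta+2}+y^\theta$. We show that the two coordinate axes are tame. Let $w=(x,y)\ne0$, and note that $\xi^\theta=\xi^2$ holds only for $\xi\in\F_2$.

The equation $F((\xi+\eta)w)=F(\xi w)+F(\eta w)$ says that $x^{\theta+2}(\xi^\theta\eta^2+\xi^2\eta^\theta)=0$. It has $q^2$ solutions if $x=0$, and $3q-2$ otherwise. So the axis $x=0$ is tame. A non-zero vector $b_2$ on it defines $\theta$ through $\xi^\theta=F(\xi b_2)/F(b_2)$.

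The equation $F(\xi w)=\xi^{\theta+2}F(w)$ holds for all $\xi$ if $y=0$. Otherwise, for $\eta=1/\xi$, it reads $xy\eta^\theta+y^\theta\eta^2=xy+y^\theta$. The left-hand side is additive in $\eta$, with a kernel of size at most $2$. So the axis $y=0$ is tame, too.

Call $(b_0,b_1,b_2,b_3)$ \emph{standard} if $b_1$ lies on the axis $y=0$, $b_2$ lies on the axis $x=0$, and $F(b_1)=F(b_2)=F(b_1+b_2)=1$. This is a non-empty tame relation. Every standard tuple is a basis, the map $\theta$ defined from it is a field automorphism with square $\xi\mapsto\xi^2$, and $D$ consists of the non-zero multiples of $b_3$ and of the vectors
\[
b_0+xb_1+yb_2+(xy+x^{\theta+2}+y^\theta)b_3 .
\]
By the transfer lemma the same holds in $\Gamma'$. As $\F_q$ has only one such automorphism, $\Gamma'\cong\Gamma$.

\emph{Bilinear forms graphs.} The set $D_0$ is the union of the $q+1$ subspaces $a\otimes\F_q^m$. Since $m\ge3$, distinct $e,f\in D$ lie in the same one if and only if $0,e,f$ is a triangle with at least $q^m-3$ common neighbors. This relation is tame. So $D'\cup\{0\}$ is a union of $q+1$ pairwise complementary subspaces of dimension $m$, and \ref{A1} holds for it. Choose coordinates in which three of them are $\{(x,0)\}$, $\{(0,x)\}$, and $\{(x,x)\}$. By \ref{A1}, all vectors $(\alpha x,\beta x)$ lie in $D'\cup\{0\}$. Since $|D'|=|D|$, there are no others.
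\end{proof}

For the last two families we do not describe the good bases by a tame formula. We detect them by a high moment instead.

\begin{proposition}\label{propgap}
The alternating forms graphs on $\F_q^5$ and the graphs $VD_{5,5}(q)$ are determined by small subgraphs.
\end{proposition}
\begin{proof}
Let $(d,r)=(10,7)$ or $(16,11)$, respectively. In standard coordinates, $D_0=Y(\F_q)$, where $Y$ is an absolutely irreducible variety of dimension $r$ in affine $d$-space. It is defined by at most ten fixed quadratic equations with integer coefficients. Put $N:=|Y(\F_q)|$. Since $|D|=(q^5-1)(q^2+1)$ or $(q^8-1)(q^3+1)$, we have $q^r\le N\le q^d$.

For an ordered basis $\bar b$, let $a(\bar b)$ be the number of $c\in Y(\F_q)$ with $\sum c_ib_i\in D_0$. Being a basis is tame, because the number of linear relations among $d$ vectors takes at most $d+1$ values. Hence, for fixed $j$, the sum $\sum_{\bar b}a(\bar b)^j$ counts the tuples that satisfy a tame formula.

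If $a(\bar b)<N$ in $\Gamma$, then the points counted lie on a proper subvariety of $Y$ defined by at most $20$ quadrics. By B\'ezout's theorem, $a(\bar b)\le Cq^{r-1}\le CN/q$ with $C=2^{20}$. Take $j=d^2+d+1$, and discard the finitely many $q\le C^j$. The standard basis has $a(\bar b)=N$. Therefore
\[
\sum_{\bar b}a(\bar b)^j\bigl(N-a(\bar b)\bigr)\le q^{d^2}\Bigl(\frac{CN}{q}\Bigr)^jq^d<N^j\le\sum_{\bar b}a(\bar b)^j .
\]
After summation over $0$ and $p_0$, the transfer lemma shows that the first and the last sum are the same in $\Gamma'$. In $\Gamma'$, too, the numbers $N-a(\bar b)$ are non-negative integers. The strict inequality shows that one of them is $0$. The corresponding basis maps $Y(\F_q)$ into $D'\cup\{0\}$, and onto it by cardinality.
\end{proof}

\section{The main theorem}
\begin{theorem}\label{main}
There is a number $t_0$ with the following property. Let $\Gamma$ be a rank $3$ graph such that neither $\Gamma$ nor its complement is of one-dimensional affine type. Then every graph $\Gamma'$ with $\Gamma'\equiv_{t_0}\Gamma$ is isomorphic to $\Gamma$. In particular, $\Gamma$ is the only graph with its $t_0$-vertex parameters.
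\end{theorem}
\begin{proof}
Combine Theorem~\ref{list} with Example~\ref{exR1} and Propositions~\ref{propR2}, \ref{propR3}, \ref{propR4}, \ref{propVO}, and~\ref{propgap}.
\end{proof}

By \cite{CamMac85}, all but finitely many $3$-homogeneous graphs belong, up to complementation, to \ref{R1}, \ref{R2}, or \ref{R5}. So for them there is no exception:

\begin{corollary}
The class of all $3$-homogeneous graphs is determined by small subgraphs.\qed
\end{corollary}

\begin{corollary}\label{numerical}
Let $t\ge t_0$, and let $\Gamma'$ be a graph that satisfies the $t$-vertex condition and whose order is not a prime power. Then $\Gamma'$ has rank $3$ if and only if its $t_0$-vertex parameters are those of some rank $3$ graph.\qed
\end{corollary}

\section{Concluding remarks}
We made no attempt to keep $t_0$ small. The proofs in \cite{Rei15,Pec21} compute all subgraph counts of order at most $7$ in a quadrangle of order $(q,q^2)$ from $q$ alone. Since non-classical quadrangles of this order exist, we have $t_0\ge8$. On the other hand, eight vertices suffice for $Q(5,q)$. Counts of order at most $4$ force strong regularity and the absence of an induced $K_4-e$, hence a quadrangle of the same order, and then Proposition~\ref{eight} applies. It would be interesting to know the least admissible value of $t_0$.

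The classification of finite simple groups enters only through the lists of rank $3$ graphs and of $3$-homogeneous graphs. The results for the individual families do not depend on it.

Reichard \cite{Rei15} pointed out that Klin's conjecture would give a combinatorial polynomial time test for rank $3$ graphs. For the graphs covered by Theorem~\ref{main}, a test of this kind no longer depends on the conjecture: to decide whether a given graph is isomorphic to one of them, it suffices to compare a fixed list of subgraph counts.

Our method says nothing about the graphs in \ref{R6}. Already the number of common neighbors of three vertices of a Paley graph is governed by the number of points on an elliptic curve, and it takes unboundedly many values. So even the simplest formulas used above are not tame for this class. Is the class of Paley graphs determined by small subgraphs?

\begin{thebibliography}{99}

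\bibitem{BIK} A.~E.~Brouwer, F.~Ihringer, and W.~M.~Kantor, \emph{Strongly regular graphs satisfying the $4$-vertex condition}, arXiv:2107.00076.

\bibitem{BvM22} A.~E.~Brouwer and H.~Van Maldeghem, \emph{Strongly regular graphs}, Cambridge University Press, 2022.

\bibitem{BueShu74} F.~Buekenhout and E.~Shult, \emph{On the foundations of polar geometry}, Geom. Dedicata \textbf{3} (1974), 155--170.

\bibitem{CamMac85} P.~J.~Cameron and H.~D.~Macpherson, \emph{Rank three permutation groups with rank three subconstituents}, J. Combin. Theory Ser. B \textbf{39} (1985), 1--16.

\bibitem{CohCoo83} A.~M.~Cohen and B.~N.~Cooperstein, \emph{A characterization of some geometries of Lie type}, Geom. Dedicata \textbf{15} (1983), 73--105.

\bibitem{CohShu90} A.~M.~Cohen and E.~E.~Shult, \emph{Affine polar spaces}, Geom. Dedicata \textbf{35} (1990), 43--76.

\bibitem{FarKliMuz94} I.~A.~Farad\v{z}ev, M.~H.~Klin, and M.~E.~Muzichuk, \emph{Cellular rings and groups of automorphisms of graphs}, Investigations in algebraic theory of combinatorial objects, Kluwer, 1994, pp.~1--152.

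\bibitem{HesHig71} M.~D.~Hestenes and D.~G.~Higman, \emph{Rank $3$ groups and strongly regular graphs}, SIAM--AMS Proc. \textbf{4} (1971), 141--160.

\bibitem{Hig71} D.~G.~Higman, \emph{Partial geometries, generalized quadrangles and strongly regular graphs}, Atti del Convegno di Geometria Combinatoria e sue Applicazioni, Perugia, 1971, pp.~263--293.

\bibitem{Iva89} A.~V.~Ivanov, \emph{Non rank $3$ strongly regular graphs with the $5$-vertex condition}, Combinatorica \textbf{9} (1989), 255--260.

\bibitem{KKO12} P.~Kaski, M.~Khatirinejad, and P.~R.~J.~\"Osterg{\aa}rd, \emph{Steiner triple systems satisfying the $4$-vertex condition}, Des. Codes Cryptogr. \textbf{62} (2012), 323--330.

\bibitem{LovSos08} L.~Lov\'asz and V.~T.~S\'os, \emph{Generalized quasirandom graphs}, J. Combin. Theory Ser. B \textbf{98} (2008), 146--163.

\bibitem{LovSze11} L.~Lov\'asz and B.~Szegedy, \emph{Finitely forcible graphons}, J. Combin. Theory Ser. B \textbf{101} (2011), 269--301.

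\bibitem{Pay89} S.~E.~Payne, \emph{An essay on skew translation generalized quadrangles}, Geom. Dedicata \textbf{32} (1989), 93--118.

\bibitem{PayTha09} S.~E.~Payne and J.~A.~Thas, \emph{Finite generalized quadrangles}, second ed., European Mathematical Society, 2009.

\bibitem{Pec21} Ch.~Pech, \emph{On highly regular strongly regular graphs}, Algebr. Comb. \textbf{4} (2021), 843--878.

\bibitem{Rei15} S.~Reichard, \emph{Strongly regular graphs with the $7$-vertex condition}, J. Algebraic Combin. \textbf{41} (2015), 817--842.

\bibitem{Tit74} J.~Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math., vol.~386, Springer, 1974.

\bibitem{WL26} \emph{The Weisfeiler--Leman dimension of strongly regular graphs}, preprint, 2026, arXiv:2612.29404.

\end{thebibliography}

\end{document}
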